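\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A short proof of regularization for FW groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem, due to Cornulier and to Lonjou and Urech, that birational actions of groups with Property FW are regularizable.
\end{abstract}
\maketitle

\section{Statement and context}

We work over an arbitrary field $\bfk$. As in \cite{Cor}, a {\bf prevariety} is a $\bfk$-scheme locally of finite type, and it is called a {\bf variety} when it is both noetherian and separated. Nilpotents are allowed. A {\bf birational transformation} between irreducible prevarieties is an isomorphism between nonempty open subschemes, two such isomorphisms being identified when they agree near the generic point.

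A group has {\bf Property FW} if, in each of its actions on a set, an almost invariant subset differs from an invariant one by finitely many points (Definition \ref{d_fw}). Groups with Kazhdan's Property T are examples. The purpose of this note is to simplify the proof of the following result.

\begin{thm}[Cornulier, Lonjou--Urech]\label{t_main}
Suppose that a group $G$ with Property FW acts by birational transformations on an irreducible variety $X$. Then $X$ is $G$-equivariantly birational to an irreducible variety $Y$ on which $G$ acts by automorphisms.
\end{thm}

\begin{rem}
The variety $Y$ obtained below is covered by copies of open subsets of $X$. So it is reduced, normal or smooth whenever $X$ is.
\end{rem}

Cantat and Cornulier \cite{CC} proved regularization in codimension one, and asked whether Theorem \ref{t_main} holds. Two independent proofs followed. Lonjou and Urech \cite{LU}, who consider reduced varieties, construct a cube complex for each codimension, prove that these complexes are CAT(0), and use fixed vertices; see also the survey \cite{Lon}. Cornulier \cite{Cor} lets $G$ act by automorphisms on a large prevariety. In a first step he finds in it an invariant noetherian open subset, and in a second step he shrinks this subset to a separated one.

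The present proof is closest to Cornulier's. The large prevariety and the division into two steps are his, and the idea of applying Property FW to the subvarieties of a given dimension comes from \cite{CC,Cor,LU}. Our contribution is to replace each of the two steps by an argument of a few lines.

In \cite{Cor}, the first step modifies a finite union of translates of an open subset until it is invariant. This requires two refinements of the notion of transfixed subset, a separate treatment of finite orbits, and B.H.~Neumann's lemma on coverings by cosets \cite{Neu}. We use none of these. Instead we distribute the two requirements over two open subsets $V\subset U$, asking only that $U$ be invariant and that $V$ be noetherian, and we minimize the dimension of $U\sm V$. We are then free to delete from $U$ the closure of any invariant subset that is not dense, and to add to $V$ any finite number of affine open subsets. By Property FW, these two moves dispose of all top-dimensional points of $U\sm V$, so minimality forces $U=V$.

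The second step of \cite{Cor} rests on a lemma about moving pairs of points of a noetherian space into a given open subset. Here we simply remove the closure of the projection of the boundary of the diagonal; the group plays no role.

Only the definition of Property FW and textbook facts about schemes (gluing, dimension, the diagonal) are used without proof.

\section{Setting, and a reformulation of the theorem}

Points are scheme-theoretic points, not necessarily closed. The {\bf dimension} $\dim x$ of a point $x$ of a prevariety is the transcendence degree of its residue field over $\bfk$, or equivalently the dimension of $\overline{\{x\}}$. For a subset $S$ we put $\dim S=\sup_{x\in S}\dim x$, and $\dim\emptyset=-1$. We need three standard facts.
\begin{enumerate}
\item[(D1)] A morphism $f$ satisfies $\dim f(x)\le\dim x$, with equality if $f$ is an immersion.
\item[(D2)] If $y\in\overline{\{x\}}$ and $y\neq x$, then $\dim y<\dim x$. In particular, an irreducible prevariety has finite dimension, equal to that of its generic point.
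\item[(D3)] In a noetherian prevariety, a closed subset of dimension $\le n$ has only finitely many points of dimension $n$. (By (D2), each of them is the generic point of an irreducible component.)
\end{enumerate}

The next proposition is due to Cornulier \cite[Proposition 2.3]{Cor}, who derives it from the globalization of partial actions \cite{Aba,KL}. We prove it directly by gluing.

\begin{prop}\label{p_glue}
Let a group $G$ act by birational transformations on an irreducible variety $X$. Then $X$ is $G$-equivariantly birational to an irreducible prevariety $E$ on which $G$ acts by automorphisms.
\end{prop}
\begin{proof}
Let $\eta$ be the generic point. After shrinking $X$, we can suppose that $X=\Spec(R)$ and that $R\to R_\eta$ is injective: the kernel is finitely generated, hence killed by a single element of $R\sm\eta$, which we invert. A regular function on a nonempty open subset of $X$ is now determined by its germ at $\eta$. As $X$ is affine, the same holds for a morphism from such a subset to $X$.

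Therefore the isomorphisms between open subsets of $X$ that represent a given $g\in G$ agree on overlaps, and so do their inverses. They glue to a largest representative $\alpha_g$. By maximality,
\begin{equation}\label{e_cocycle}
\alpha_1=\mathrm{id}_X,\qquad \alpha_{g^{-1}}=\alpha_g^{-1},\qquad \alpha_{gh}\text{ extends }\alpha_g\circ\alpha_h,
\end{equation}
where the composite is taken wherever it is defined.

Take one copy $X_g$ of $X$ for each $g\in G$, with $\alpha_{h^{-1}g}$ as transition map from $X_g$ to $X_h$. By (\ref{e_cocycle}) these maps satisfy the cocycle condition, so the $X_g$ glue to a prevariety $E$ \cite[Exercise II.2.12]{Har}. It is irreducible, because the $X_g$ are irreducible open subsets with a common generic point.

For $s\in G$, the identity maps $X_g\to X_{sg}$ respect the transition maps, since $(sh)^{-1}(sg)=h^{-1}g$. They define an action of $G$ on $E$ by automorphisms. Read in the chart $X_1$, the automorphism $s$ is the identity $X_1\to X_s$ followed by the transition map from $X_s$ to $X_1$, which is $\alpha_s$. So the open immersion $X=X_1\to E$ is an equivariant birational transformation.
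\end{proof}

Theorem \ref{t_main} is thus reduced to a statement about automorphisms (compare \cite[Theorem 2.4]{Cor}).

\begin{thm}\label{t_open}
If a group $G$ with Property FW acts by automorphisms on an irreducible prevariety $E$, then some nonempty $G$-invariant open subset of $E$ is a variety.
\end{thm}

\section{The second step: the boundary of the diagonal}

The following lemma is close to the definition of separatedness, and may well be folklore.

\begin{lem}\label{l_sep}
Every irreducible noetherian prevariety $U$ has a nonempty separated open subset $Y$ that is invariant under $\Aut(U)$.
\end{lem}
\begin{proof}
The diagonal morphism $U\to U\times_\bfk U$ is an immersion. Its image $\Delta$ is therefore locally closed, and $F=\overline{\Delta}\sm\Delta$ is closed. Let $p$ be the first projection, and set
\[Y=U\sm\overline{p(F)}.\]
This open subset is invariant under $\Aut(U)$, because $F$ is invariant under the diagonal action and $p$ is equivariant. As $Y\times_\bfk Y$ misses $F$, the diagonal immersion of $Y$ has closed image $\overline{\Delta}\cap(Y\times_\bfk Y)$, so $Y$ is separated.

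It remains to see that $Y$ is nonempty. Since $U\times_\bfk U$ is noetherian, $F$ is the closure of finitely many points $z_1,\dots,z_r$. Each is a proper specialization of the generic point of $\Delta$, so (D1) and (D2) give $\dim p(z_i)\le\dim z_i<\dim U$. Hence $\overline{p(F)}=\bigcup_i\overline{\{p(z_i)\}}$ does not contain the generic point of $U$.
\end{proof}

\section{Commensurated subsets and Property FW}

\begin{defn}\label{d_fw}
A subset $A$ of a $G$-set $S$ is {\bf commensurated} if the symmetric difference $A\triangle gA$ is finite for all $g\in G$. The group $G$ has {\bf Property FW} if, for all such $S$ and $A$, there is a $G$-invariant subset $B\subset S$ with $A\triangle B$ finite.
\end{defn}

Examples and equivalent formulations can be found in \cite{CFW}. The commensurated subsets we need are the following ones (compare \cite[\S 5]{Cor}).

\begin{lem}\label{l_comm}
Let $G$ act by automorphisms on a prevariety $U$, and let $V\subset U$ be a noetherian open subset with $\dim(U\sm V)\le n$. Then the set $A$ of $n$-dimensional points of $U\sm V$ is commensurated.
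\end{lem}
\begin{proof}
Let $g\in G$. The points of $gA\sm A$ have dimension $n$ and lie in $V\cap g(U\sm V)$, which is a closed subset of $V$ of dimension $\le n$. So $gA\sm A$ is finite by (D3). Applying this to $g^{-1}$ shows that $A\sm gA=g(g^{-1}A\sm A)$ is finite too.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem \ref{t_open}]
Let $\eta$ be the generic point of $E$; it is fixed by $G$. Call a pair $(U,V)$ of open subsets of $E$ {\bf admissible} if
\[\eta\in V\subset U,\qquad U\text{ is $G$-invariant},\qquad V\text{ is noetherian}.\]
For instance, $E$ and any nonempty affine open subset form an admissible pair. Choose an admissible pair for which the integer $n=\dim(U\sm V)\ge -1$ is minimal. We claim that $U=V$.

Suppose not, so that $n\ge 0$, and let $A$ be the set of $n$-dimensional points of $U\sm V$. By Lemma \ref{l_comm}, it is a commensurated subset of the $G$-set $U\sm\{\eta\}$. Property FW gives a $G$-invariant subset $B\subset U\sm\{\eta\}$ such that $B\sm A$ and $A\sm B$ are finite.

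Since $B\sm A$ is finite, $B$ lies in the union of the proper closed subset $E\sm V$ and finitely many points other than $\eta$. Hence its closure $\overline{B}$ in $E$ does not contain $\eta$. Since $A\sm B$ is finite, it lies in a finite union $W$ of affine open subsets of $E$. Put
\[U'=U\sm\overline{B},\qquad V'=(V\cup W)\cap U'.\]
Then $U'$ is $G$-invariant, and $V'$ is noetherian and contains $\eta$, so $(U',V')$ is admissible. As $A\subset B\cup W$, we have
\[U'\sm V'\subset(U\sm V)\sm A.\]
Thus $\dim(U'\sm V')<n$, contradicting the minimality of $n$.

So $U=V$ is a nonempty open subset that is both $G$-invariant and noetherian. Lemma \ref{l_sep} provides a nonempty $G$-invariant separated open subset $Y\subset U$, and this is the required variety.
\end{proof}

\end{document}
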